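# A direct bijection between symmetric and quasi transpose complementary plane partitions, and its extension to hexagons with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue constructed a bijection between symmetric plane partitions (SPPs) and quasi transpose complementary plane partitions (QTCPPs) by composing signed bijections. We construct a bijection that involves no cancellation, runs in time linear in the area of the associated hexagon, and allows any number of triangular holes of side two along the horizontal axis. For even height, this gives a bijective proof of the Ciucu–Krattenthaler factorization theorem for hexagons with holes. For odd height, it gives a companion identity involving a sum over interlacing positions of holes. In the absence of holes we also give a second bijection, which preserves $n+1$ statistics and uses $O(n^3)$ arithmetic operations whatever the height.

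## 1. Introduction

A bijective proof is most useful when the map is easy to compute and survives changes in the objects being counted. Proofs by the involution principle often lack both features. Here we obtain them for the identity

$$\#\mathrm{SPP}(n;M)=\#\mathrm{QTCPP}(n;M),$$

which Schreier-Aigner [SA] proved with determinants.

Inoue [Ino] showed that QTCPPs are equivalent to the parity staircase plane partitions of Proctor [Pro], and gave the first bijection for this identity. Proctor's parallel identity for even SPPs had been treated earlier by Sheats [She]. Inoue's map passes through signed sets of exponential size, and no polynomial bound on its running time is given in [Ino].

A more general identity occurs in the theory of lozenge tilings. Let $H$ be a hexagon with sides $n,n,2m$, from which triangles of side two have been removed symmetrically along the horizontal axis. Ciucu and Krattenthaler [CK, Theorem 2.1] proved that

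$$\mathrm M(H)=\mathrm M_-(H)\,\mathrm M_|(H),\tag{1}$$

where the three terms count all tilings, the horizontally symmetric ones and the vertically symmetric ones. Their main step, [CK, (2.6)], compares a Pfaffian with a determinant. Without holes, that step is the SPP–QTCPP identity.

Ayyer and Fischer [AF] proved related factorizations of Schur polynomials bijectively, using patterns with fixed boundaries. Byun [Byu] studied free boundaries through a reflection principle for non-intersecting paths. We know of no earlier bijective proof of (1) with holes.

We construct a direct bijection for all these regions and for both parities of $M$. It has two stages:

$$\{\text{paths with free ends}\}\xrightarrow{\ \text{fold}\ }\{\text{two families with interlacing ends}\}\xrightarrow{\ \text{sweep}\ }\{\text{half-plane paths of twice the length}\}.$$

The fold superimposes the two halves of a tiling and exchanges them along alternating paths. This device comes from the proof of Ciucu's factorization theorem [Ciu1]. Our observation is that, on a free boundary, it forces the ends of the two halves to interlace.

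The sweep moves this interlacing back to the start of the paths. Its local rule is of the blocking-and-pushing kind used for Gelfand–Tsetlin patterns and domino shuffling [BF, Nor], and in the presence of a wall in [WW]. We show that such a rule can be carried through a hole.

*Organization of this paper.* Section 2 introduces the objects and states the main theorem. Section 3 proves a local lemma. Section 4 constructs the fold, and Sections 5 and 6 construct the sweep for even and odd $M$. Section 7 gives the weight-preserving bijection. Section 8 works through examples, and Section 9 concludes.

## 2. Definitions

Throughout, $n\ge1$, $M\ge0$ and $m=\lfloor M/2\rfloor$.

### 2.1. Three classes of plane partitions

All the following arrays have non-negative integer entries and weakly decrease along rows and columns.

- $\mathrm{SPP}(n;M)$ consists of the arrays $(\sigma_{i,j})_{1\le i\le j\le n}$ with entries at most $M$.
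- $\text{stair-PP}(n;M)$ consists of the arrays $(\pi_{i,j})_{i+j\le n+1}$ with entries at most $M$.
- $\mathrm{QTCPP}(n;M)$ consists of the $\pi\in\text{stair-PP}(n;M)$ such that, with $\pi_{0,j}=\pi_{i,0}=M$,

$$\pi_{i,j}+\min(\pi_{i-1,j},\pi_{i,j-1})\ge M\qquad(i+j=n+1).\tag{2}$$

These are the half-array descriptions used in [Ino, Section 2].

### 2.2. Lattice paths and holes

Paths lie in the $(t,y)$-plane and have steps $(1,\pm1)$. Length zero is allowed. A *family* is a set of vertex-disjoint paths. For a family $X$, we write $X_t$ for its set of heights at time $t$. The line $y=0$ is the *axis*.

Put $O=\{1-M,3-M,\dots,M-1\}$. A *hole set* is a set $A=\{a_1<\dots<a_l\}\subseteq\{2,\dots,n\}$ whose elements have the parity of $M$.

**Definition 2.1.** Take as starting points $(0,y)$ for $y\in O$ and $(a,\pm1)$ for $a\in A$.

- $\mathcal S(A)$ is the set of families from these points to arbitrary points of the line $t=n$.
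- $\mathcal H(A)$ is the set of families from these points to their mirror images in that line, joined in any order.

Under the usual encoding of tilings by paths [CK, Section 3], $\mathcal H(A)$ is the set of lozenge tilings of a hexagon with sides $n,n,M$ and $2l$ holes. The points $(a,\pm1)$ lie on the vertical side of a left-pointing triangular hole, and the other holes are the mirror images of these. The set $\mathcal S(A)$ corresponds to the vertically symmetric tilings.

**Definition 2.2.** Let $B\subseteq\{1,\dots,n\}$ have elements of the parity of $M$.

- $\mathcal D(B)$ is the set of families in $y>0$ from the points $(0,y)$, $0<y\in O$, and $(b,1)$, $b\in B$, to the line $t=n$.
- $\mathcal R(A)$ is the set of families in $y\ge0$ from the points $(0,y)$, $0\le y\in O$, and $(a,1)$, $a\in A$, to the line $t=n$, with a mark $\pm$ at each visited point $(t,0)$ with $t<n$.
- $\mathcal D(A,B)=\{(X,V)\in\mathcal D(A)\times\mathcal D(B): X_n=V_n\}$.

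Two families with the same ends form one family on $0\le t\le2n$ after the second is reflected in $t=n$. For even $M$, a horizontally symmetric family cannot visit the axis. Hence $\mathcal D(A,A)$ corresponds to the horizontally symmetric tilings.

**Definition 2.3.** For even $M$, let $\mathcal Q(A)$ be the set of pairs $(Y,W)\in\mathcal R(A)^2$ with $Y_n=W_n$, with one further mark at $(n,0)$ if that point is visited. Thus every visit of the glued family to the axis carries a mark.

For odd $M$, put $a_0=1$ and

$$\mathcal Q(A)=\bigsqcup_B\ \mathcal D(A,B)\times\{\pm\}^{T(B)},\qquad T(B)=\{0,\dots,n-1\}\setminus\bigcup_i[b_i,a_i).$$

Here $B=\{b_1<\dots<b_l\}$ runs over the sets of odd integers with $a_{i-1}\le b_i<a_i$ for all $i$.

### 2.3. The case without holes

**Construction 2.4.** We identify $\mathcal S(\emptyset)$ with $\mathrm{SPP}(n;M)$ and $\mathcal Q(\emptyset)$ with $\mathrm{QTCPP}(n;M)$.

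To $\sigma$ we assign the paths with heights

$$M+1-2h-t+2\,\#\{i:\sigma_{i,i+n-t}\ge h\}\qquad(1\le h\le M,\ 0\le t\le n).$$

To $\pi$ we assign $\pi'_{i,j}=\lfloor|\pi_{i,j}-M/2|\rfloor$, and then the paths with heights

$$2h-1+(M-2m)+\min(t,2n-t)-2\,\#\{i:\pi'_{i,i+n-t}\ge h\}\qquad(1\le h\le m,\ 0\le t\le2n).$$

We also record the sign of $\pi_{i,n+1-i}-M/2$ whenever this number is non-zero. For even $M$ it is the mark at $(2i-1,0)$. For odd $M$ it is the sign indexed by $i-1\in T(\emptyset)$.

*Proof.* In both cases the $h$-th path is the boundary of the diagram of entries at least $h$. These diagrams are nested exactly when the paths are disjoint.

On the antidiagonal, monotonicity and (2) together say that

$$|\pi_{i,j}-M/2|\le\min(\pi_{i-1,j},\pi_{i,j-1})-M/2 .$$

So $\pi$ is equivalent to an arbitrary $\pi'\in\text{stair-PP}(n;m)$ with the stated signs. This is the $1:2^{\#S}$ correspondence of [Ino, Section 3.2].

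Containment in the staircase means $y\ge0$ for even $M$ and $y>0$ for odd $M$. For even $M$, the point $(2i-1,0)$ is visited exactly when $\pi'_{i,n+1-i}\neq0$. ∎

### 2.4. The main theorem

**Theorem 2.5.** *For all $n,M$ and every hole set $A$, Sections 4–6 give an explicit bijection*

$$\Phi\colon\mathcal S(A)\longrightarrow\mathcal Q(A).$$

*For $A=\emptyset$ it is a bijection $\mathrm{SPP}(n;M)\to\mathrm{QTCPP}(n;M)$. It has the following properties.*

1. *Both $\Phi$ and $\Phi^{-1}$ are computed in $O(n(n+M))$ operations, without the involution principle.*
2. *Let $M$ be even and $t\le n$. Then $Z$ visits $(t,0)$ if and only if $\Phi(Z)$ does. For $t<n$, the mark there is the direction in which $Z$ leaves the axis.*

**Corollary 2.6.** *For even $M$ there is a bijection $\mathcal H(A)\to\mathcal D(A,A)\times\mathcal S(A)$, computable in both directions in $O(n(n+M))$ operations. This proves (1). For odd $M$,*

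$$\#\mathcal S(A)=\sum_B2^{\,n-\sum_i(a_i-b_i)}\,\#\mathcal D(A,B).\tag{3}$$

We have not found (3) in the literature for $A\ne\emptyset$.

## 3. Preliminaries

A *state* is a finite set of non-negative integers of one parity. For states $P=\{p_1<p_2<\cdots\}$ and $Q=\{q_1<q_2<\cdots\}$, we write $P\preceq Q$ if

$$|P|-|Q|\in\{0,1\}\quad\text{and}\quad p_1\le q_1\le p_2\le q_2\le\cdots .$$

Equivalently, the elements of $P\triangle Q$, in increasing order, lie alternately in $P$ and $Q$, beginning with $P$. Indeed, both conditions say that $|P\cap[0,y]|-|Q\cap[0,y]|\in\{0,1\}$ for all $y$. If the parities of $P$ and $Q$ differ, all the inequalities are strict.

A *move* of $P$ is a map $\varepsilon\colon P\to\{\pm1\}$ such that the numbers $|p+\varepsilon(p)|$ are distinct. They form a state $P^\varepsilon$, and they occur in the same order as the elements of $P$.

One time step of a family in $y\ge0$, read forwards or backwards, is a move, once any newly starting path is omitted. The step determines the move except for the value $\varepsilon(0)$. We use this value to store the mark at the axis point being left.

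**Lemma 3.1.** *Let $P,Q$ be states of the same parity, with $0\notin Q$.*

*(a) If $P^\varepsilon\preceq Q$ for some move $\varepsilon$, then $P\preceq Q$. If $P\preceq Q$, every map $P\setminus Q\to\{\pm1\}$ extends uniquely to a move $\varepsilon$ with $P^\varepsilon\preceq Q$.*

*(b) If $P\preceq Q^\delta$ for some move $\delta$, then $P\preceq Q$. If $P\preceq Q$, every map $Q\setminus P\to\{\pm1\}$ extends uniquely to a move $\delta$ with $P\preceq Q^\delta$.*

*Proof.* Moves preserve cardinality, so we may assume $|P|-|Q|\in\{0,1\}$. In (a), the condition is

$$q_{i-1}<|p_i+\varepsilon(p_i)|<q_i\quad\text{for all }i,$$

with non-existent bounds omitted. These inequalities already force distinctness, so each $i$ can be treated separately.

If $p_i=0$, then $i=1$, $p_1\notin Q$, and both signs are allowed. If $p_i>0$, parity shows that some sign is allowed exactly when $q_{i-1}\le p_i\le q_i$. The sign must be $+$ if $p_i=q_{i-1}$, must be $-$ if $p_i=q_i$, and is arbitrary otherwise.

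For (b), apply the same argument to $p_i<q_i+\delta(q_i)<p_{i+1}$. ∎

Between two sets of integers of equal size, we *transport* signs by the increasing bijection.

## 4. Folding on the SPP side

Let

$$\mathcal F(A)=\{(X,Y,\eta):X\in\mathcal D(A),\ Y\in\mathcal R(A),\ Y_n\preceq X_n,\ \eta\in\{\pm\}^{X_n\setminus Y_n}\}.$$

**Construction 4.1.** We construct a bijection $\mathcal S(A)\to\mathcal F(A)$.

*The matching.* Consider the points $v=(t,y)$ with $0\le t\le n$, $|y|\le M-1+t$ and $y\equiv M-1+t\pmod 2$. Replace each by two vertices

$$v^L=(t-\tfrac13,y),\qquad v^R=(t+\tfrac13,y).$$

Join $v^R$ to $v^L$, and to $w^L$ for $w=v+(1,\pm1)$. Delete $v^L$ if $v$ is a starting point, and delete $v^R$ if $t=n$. The result is a plane graph, symmetric in the axis. Its vertices at time $n$ are called *free*.

A family $Z\in\mathcal S(A)$ is equivalent to a matching covering all non-free vertices. Its steps give the slanted edges, and its unvisited points with $t<n$ give the horizontal edges.

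*The strands.* Set aside the matching edges that lie on the axis. Colour those in the upper half-plane red. Colour those in the lower half-plane blue, and reflect them upwards. The matching conditions become the following:

- a non-free vertex above the axis meets one edge of each colour;
- a non-free vertex on the axis meets one edge in all, counting the edges set aside;
- for free vertices, "one" is replaced by "at most one".

The coloured edges therefore form disjoint alternating cycles, including doubled edges, and alternating paths. We call these paths *strands* and their endpoints *terminals*. The terminals are the vertices of the visited axis points, together with the free vertices above the axis that meet only one colour.

Direct blue edges from $R$-vertices to $L$-vertices, and red edges from $L$-vertices to $R$-vertices. Each strand is then a directed path, from a *tail* to a *head*. Exchanging the colours on a strand reverses it and preserves the matching conditions.

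*Normalization.* Number the terminals $u_1,u_2,\dots$, first along the axis from left to right, then upwards along the free boundary. Call the colouring *normal* if the tails are exactly the $u_j$ with $j\equiv M\pmod2$.

Recolour strands so that the colouring becomes normal. At each resulting tail, record $+$ if its edge was originally red and $-$ if it was originally blue. The red edges now give $X$. The blue edges and the edges set aside give $Y$. The recorded signs give the marks of $Y$ and the map $\eta$.

*Proof.* The strands are disjoint curves in the quadrant $t\le n-\frac13$, $y\ge0$, and the terminals are numbered in order along its boundary. So the strands pair the terminals without crossings. Each strand therefore joins an odd-numbered terminal to an even-numbered one, and exactly one of its two colourings is normal. It follows that $Z$ is equivalent to a normal configuration with an arbitrary sign at each tail.

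It remains to identify the normal configurations. The terminals on the axis alternate between types $L$ and $R$. For even $M$, the non-free ones come in pairs $(t,0)^L,(t,0)^R$. For odd $M$, these pairs are preceded by $(0,0)^R$. Normality at these terminals thus says that those of type $L$ are heads and those of type $R$ are tails. This means that their edges are all blue.

The number of non-free terminals has the parity of $M$. Hence normality at the free terminals says that they are alternately heads and tails, beginning with a head. They all have type $L$, so their colours must be blue, red, blue, and so on. In particular, if $(n,0)^L$ is a terminal, its edge is blue.

A normal configuration is therefore the same as a red family $X$ in $y>0$ and an unmarked blue family $Y$ in $y\ge0$ such that $Y_n\triangle X_n$ alternates, beginning with $Y_n$. This is the condition $Y_n\preceq X_n$. The tails correspond to the visits of $Y$ to the axis before time $n$ and to the elements of $X_n\setminus Y_n$, as required. ∎

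The fold does not change which axis points are visited. The mark at $(t,0)$ is $+$ exactly when $Z$ leaves that point upwards.

**Construction 4.2.** For even $M$, the same procedure gives a bijection

$$\mathcal H(A)\to\mathcal D(A,A)\times\mathcal Q(A).$$

This is the bijective form of Ciucu's argument [Ciu1] for these regions.

*Proof.* Use the graph of the whole hexagon, deleting $v^L$ at the starting points and $v^R$ at the end points. There are no free vertices. All terminals lie on the axis, in pairs $L,R$. As above, a configuration is normal exactly when no red edge meets the axis, and there is one tail at each visited axis point. So the red family lies in $\mathcal D(A,A)$, the blue family with its signs lies in $\mathcal Q(A)$, and the two are independent. ∎

## 5. The sweep for even $M$

For $0\le t\le n$, let $\mathcal E_t$ be the set of tuples consisting of:

- a marked family $Y\in\mathcal R(A)$;
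- a family $X$ as in $\mathcal D(A)$, but defined only on $[0,t]$;
- a family $W$ in $y\ge0$ on $[t,n]$, with $W_n=Y_n$, with new paths starting at $(a,1)$ for $a\in A\cap(t,n]$, and with marks at its axis visits after time $t$;
- a map $\eta\colon X_t\setminus W_t\to\{\pm\}$.

We require that $W_t\preceq X_t$. Counting starting points gives $|W_t|=|X_t|$.

By definition, $\mathcal E_n=\mathcal F(A)$. At time $0$, the state $W_0$ consists of $m$ odd numbers, and $W_0\preceq X_0=\{1,3,\dots,2m-1\}$. This forces $W_0=X_0$, so $\eta$ is empty and $\mathcal E_0=\mathcal Q(A)$.

**Construction 5.1.** We define a bijection $\mathcal E_t\to\mathcal E_{t-1}$.

1. Transport $\eta$ to $W_t\setminus X_t$. By Lemma 3.1(a), extend it to a move $\varepsilon$ with $W_t^\varepsilon\preceq X_t$. If $0\in W_t$, the mark at $(t,0)$ is $\varepsilon(0)$.
2. If $t\notin A$, put $W_{t-1}=W_t^\varepsilon$ and $X'=X_t$. If $t\in A$, put $W_{t-1}=W_t^\varepsilon\setminus\{0\}$ and $X'=X_t\setminus\{1\}$.
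3. Write $X'=X_{t-1}^\delta$. Discard the last step of $X$, and let the new $\eta$ be the restriction of $\delta$ to $X_{t-1}\setminus W_{t-1}$.

*Proof.* Suppose that $t\in A$. Then $\min X_t=1$, so interlacing forces $\min W_t=1$ and $\varepsilon(1)=-1$. Thus step 2 makes a path of $W$ start at $(t,1)$, as required. It also removes the two smallest terms of the interlacing chain.

Hence $W_{t-1}\preceq X'$ whether or not $t\in A$. Lemma 3.1(b) gives $W_{t-1}\preceq X_{t-1}$, so the result lies in $\mathcal E_{t-1}$.

Conversely, take any element of $\mathcal E_{t-1}$. By Lemma 3.1(b), its signs determine a unique move $\delta$ with $W_{t-1}\preceq X':=X_{t-1}^\delta$. Strict interlacing gives $0\notin X'$. Let $\varepsilon$ be the backward move of $W$ at time $t$.

If $t\notin A$, put $X_t=X'$. If $t\in A$, then $W_{t-1}$ is obtained by moving $W_t\setminus\{1\}$, so its elements are at least $2$ and those of $X'$ are at least $3$. We may therefore put $X_t=X'\sqcup\{1\}$ and extend $\varepsilon$ by $\varepsilon(1)=-1$.

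In both cases $W_t^\varepsilon\preceq X_t$. By Lemma 3.1(a), $W_t\preceq X_t$, and $\varepsilon$ arises from a unique $\eta$ in step 1. Thus the element has exactly one preimage. ∎

## 6. The sweep for odd $M$

Now $Y$ has one more path than $X$. We keep $X$ and replace $Y$ by a family $V$ in $y>0$.

Call a pair of states $(P,Q)$ *linked* if one of the following holds:

- $|P|=|Q|+1$ and $P\preceq Q$;
- $|P|=|Q|$ and $Q\preceq P$.

For opposite parities, this says that $P\cup Q$ alternates between the two sets, with its largest element, if any, in $P$. Deleting the smallest element preserves this property.

**Lemma 6.1.** *Let $P,Q$ be states of the same parity, with $0\notin Q$. If $(P,Q^\varepsilon)$ or $(P^\delta,Q)$ is linked for some move, then $(P,Q)$ is linked. If $(P,Q)$ is linked, restriction gives bijections*

$$\{\varepsilon:(P,Q^\varepsilon)\text{ linked}\}\to\{\pm\}^{Q\setminus P},\qquad\{\delta:(P^\delta,Q)\text{ linked}\}\to\{\pm\}^{P\setminus Q}.$$

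*Proof.* For $|P|=|Q|+1$ this is Lemma 3.1. For $|P|=|Q|$ it is that lemma with $P$ and $Q$ exchanged, provided $0\notin P$. Each of $Q\preceq P$ and $Q^\varepsilon\preceq P$ implies $0\notin P$. So does $Q\preceq P^\delta$: if $0\in P$, then $1\in P^\delta$, whereas the elements of $Q$ are even and positive. ∎

Let $B$ be a set of odd integers in $(t,n]$. List the elements of $A\cap(t,n]$ and of $B$ in decreasing order. A common element is listed twice, first for $B$ and then for $A$. Call $B$ *$t$-admissible* if the list alternates between $A$ and $B$, beginning with $A$. In that case

$$d_s:=1-\#\{a\in A:a>s\}+\#\{b\in B:b>s\}\in\{0,1\}\qquad(t\le s\le n).$$

Let $\mathcal O_t$ be the set of tuples consisting of:

- a family $X\in\mathcal D(A)$ and a $t$-admissible set $B$;
- a family $Y$ as in $\mathcal R(A)$, but defined only on $[0,t]$ and marked before time $t$;
- a family $V$ in $y>0$ on $[t,n]$, with $V_n=X_n$ and with new paths starting at $(b,1)$ for $b\in B$;
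- a sign $\theta_s$ for each $t\le s<n$ with $d_s=1$;
- a map $\eta\colon V_t\setminus Y_t\to\{\pm\}$.

We require $(Y_t,V_t)$ to be linked. Counting starting points gives $|Y_t|-|V_t|=d_t$.

Again $\mathcal O_n=\mathcal F(A)$. At time $0$ we have $Y_0=\{0,2,\dots,2m\}$ and $0\notin V_0$. Being linked then forces $d_0=1$ and $V_0=\{2,\dots,2m\}$, so $\eta$ is empty. Admissibility with $d_0=1$ means

$$a_l>b_l\ge a_{l-1}>\dots\ge a_1>b_1\ge1,$$

and then $d_s=0$ exactly on the intervals $[b_i,a_i)$. Hence $\mathcal O_0=\mathcal Q(A)$.

**Construction 6.2.** We define a bijection $\mathcal O_t\to\mathcal O_{t-1}$.

1. By Lemma 6.1, extend $\eta$ to a move $\varepsilon$ such that $(Y_t,V_t^\varepsilon)$ is linked.
2. Put $V_{t-1}=V_t^\varepsilon\setminus\{0\}$. If $0\in V_t^\varepsilon$, add $t$ to $B$.
3. Put $Y'=Y_t\setminus\{1\}$ if $t\in A$, and $Y'=Y_t$ otherwise.
4. Let $\delta$ be the last move of $Y$, including its mark, so that $Y'=Y_{t-1}^\delta$. Discard this move, keeping its restriction to $Y_{t-1}\setminus V_{t-1}$. If $d_{t-1}=1$, store the sign of the smallest element as $\theta_{t-1}$. Transport the remaining signs to $V_{t-1}\setminus Y_{t-1}$ to obtain the new $\eta$.

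*Proof.* A deletion in step 2 requires $t$ to be odd, and it makes a path of $V$ start at $(t,1)$. It removes the smallest element of the union of a linked pair. So the pair stays linked, and its difference of cardinalities changes from $0$ to $1$.

A deletion in step 3 also removes the smallest element, since $0\notin V_{t-1}$. It changes the difference from $1$ to $0$. Therefore $B$ is $(t-1)$-admissible and $(Y',V_{t-1})$ is linked. By Lemma 6.1, the result lies in $\mathcal O_{t-1}$.

Conversely, take any element of $\mathcal O_{t-1}$. Its map $\eta$, together with $\theta_{t-1}$ if present, gives signs on $Y_{t-1}\setminus V_{t-1}$. By Lemma 6.1, they determine a unique move $\delta$ such that $Y'=Y_{t-1}^\delta$ is linked with $V_{t-1}$.

If $t\in A$, admissibility gives $d_{t-1}=0$. Then $V_{t-1}\preceq Y'$, so the elements of $Y'$ are at least $3$, and we put $Y_t=Y'\sqcup\{1\}$. If $t\notin A$, put $Y_t=Y'$. Either way, $(Y_t,V_{t-1})$ is linked.

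Let $\varepsilon$ be the backward move of $V$ at time $t$. If $t\in B$, admissibility gives $|Y_t|=|V_{t-1}|+1$, so adjoining $0$ to $V_{t-1}$ keeps the pair linked. In this case we extend $\varepsilon$ by $\varepsilon(1)=-1$ and remove $t$ from $B$.

Now $(Y_t,V_t^\varepsilon)$ is linked. By Lemma 6.1, so is $(Y_t,V_t)$, and $\varepsilon$ arises from a unique $\eta$. Thus there is exactly one preimage. ∎

*Proof of Theorem 2.5 and Corollary 2.6.* Let $\Phi$ be Construction 4.1 followed by Construction 5.1 or 6.2 for $t=n,n-1,\dots,1$.

The graph in Section 4 has $O(n(n+M))$ edges, and each is inspected a bounded number of times. Each step of the sweep is a scan of sorted lists of length $O(n+M)$. The conversions in Construction 2.4 take one such scan per diagonal. The same bounds hold for the inverses, which proves property 1.

Property 2 holds for the fold, and the even sweep does not alter $Y$.

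The bijection in the corollary is Construction 4.2 followed by $\mathrm{id}\times\Phi^{-1}$. Finally, (3) follows by counting $\mathcal Q(A)$. ∎

**Example 6.3.** Let $M=1$, $n=5$ and $A=\{5\}$. An element of $\mathcal S(A)$ is a five-step walk from $0$ that does not end at $\pm1$, and there are $12$ of these. In (3), the set $B=\{1\}$ contributes $2^1\cdot2$ and $B=\{3\}$ contributes $2^3\cdot1$.

## 7. A weight-preserving bijection

Without holes, a second bijection retains much finer information. It comes from applying RSK in two ways to a matrix symmetric in its antidiagonal. Both ways are known from last passage percolation: Baik and Rains [BR] use the whole matrix, while Bisi and Zygouras [BZ] use one triangle. We only need to recognize (2) as a bound on the passage time.

An array $\sigma\in\mathrm{SPP}(n;M)$ is the Gelfand–Tsetlin pattern of a semistandard tableau with entries at most $n$ and at most $M$ columns. The entries at most $t$ fill the shape $(\sigma_{r,r+n-t})_{r=1}^t$. Let $w_i(\sigma)$ be the number of entries equal to $i$.

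For $\pi\in\mathrm{QTCPP}(n;M)$, put $\rho=M-\pi$, extended by zero to non-positive indices, and $R(i,j)=\sum_{k\ge0}\rho_{i-k,j-k}$. With $j=n+1-i$, define

$$c_i(\pi)=\rho_{i,j}-\max(\rho_{i-1,j},\rho_{i,j-1}),$$

$$w_i(\pi)=2R(i,j)-R(i-1,j)-R(i,j-1)-c_i(\pi).$$

**Theorem 7.1.** *There is a bijection $\Psi\colon\mathrm{QTCPP}(n;M)\to\mathrm{SPP}(n;M)$ such that $\sigma=\Psi(\pi)$ satisfies*

$$w_i(\sigma)=w_i(\pi)\quad(1\le i\le n),\qquad\#\{i:\sigma_{i,i}\text{ odd}\}=\#\{i:c_i(\pi)\text{ odd}\}.$$

*The array $\sigma$ is a piecewise-linear function of $\rho$ that does not depend on $M$. Both directions take $O(n^3)$ arithmetic operations.*

We use three known facts. The *passage time* to a cell is the largest sum of entries along a down-right path from $(1,1)$ to that cell.

- **(R1)** [Pak, Hop; see also BZ, Section 5] For a Young diagram $D$, RSK is a bijection from non-negative integer fillings $f$ of $D$ to reverse plane partitions $\rho$ on $D$. If $(i,j)\in D$ and $(i+1,j+1)\notin D$, then $\rho_{i,j}$ is the passage time to $(i,j)$, and $R(i,j)$ is the sum of $f$ over $[1,i]\times[1,j]$. The map and its inverse use $O(\min(i,j))$ piecewise-linear operations for each cell $(i,j)$.
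- **(R2)** [Ful, Chapter 4 and Appendix A] For a square matrix, the output is a pair of tableaux $(P,Q)$, whose Gelfand–Tsetlin patterns are the two halves of the array in (R1). The content of $Q$ is the vector of row sums. Transposing the matrix exchanges $P$ and $Q$. A half-turn applies the evacuation involution to both.
- **(R3)** [Ful] Reversing a permutation transposes its RSK shape. The number of fixed points of an involution is the number of odd columns of its shape.

*Proof of Theorem 7.1.* Let $\rho$ be any reverse plane partition on the staircase, and let $f$ correspond to it under (R1). Extend $f$ to an $n\times n$ matrix $C$ with $C_{i,j}=C_{n+1-j,n+1-i}$.

By (R2), this symmetry is equivalent to $P$ being the evacuation of $Q$. Hence $\rho\mapsto Q$ is a bijection onto all semistandard tableaux with entries at most $n$.

Let $j=n+1-i$. By (R1), $C_{i,j}=c_i$. The heaviest path from $(1,1)$ to $(n,n)$ through $(i,j)$ therefore has weight

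$$2\rho_{i,j}-c_i=\rho_{i,j}+\max(\rho_{i-1,j},\rho_{i,j-1}).$$

The number of columns of $Q$ is the maximum of these weights. It is at most $M$ exactly when $M-\rho$ satisfies (2), and in that case $M-\rho$ is non-negative. This defines the bijection $\Psi$.

The sum of row $i$ of $C$ is the sum of row $i$ and column $j$ of $f$, less $c_i$. By (R1), this is $w_i(\pi)$.

For the last statistic, standardize $C$ to a permutation matrix of the same RSK shape. Each entry $c$ becomes a down-right run of $c$ ones, and the antidiagonal symmetry is retained. The reflection exchanges in pairs the runs coming from entries off the antidiagonal, and reverses the others. So the number of ones on the antidiagonal is $\#\{i:c_i\text{ odd}\}$.

Reversing the rows gives an involution with this many fixed points. By (R3), this is the number of odd rows of $Q$, whose shape is $(\sigma_{i,i})_i$. Piecewise linearity and the operation count follow from (R1). ∎

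## 8. A Full Example

Let $M=2$, $n=5$ and $A=\{4\}$. We describe paths by their heights. Let $Z$ consist of

$$(1,0,-1,-2,-3,-2),\qquad(-1,-2,-3,-4,-5,-4),$$

together with $(1,2)$ and $(-1,0)$, which start at time $4$.

The terminals are $(1,0)^L$, $(1,0)^R$, $(5,0)^L$ and $(5,4)^L$. The strand joining the middle two is already normal, and the other must be recoloured. We obtain

$$X=\{(1,2,3,4,5,4),\ (1,2)\},\qquad Y=\{(1,0^-,1,2,3,2),\ (1,0)\},\qquad\eta(4)=-.$$

The sweep proceeds as follows.

| $t$ | $X_t$ | $W_t$ | $\eta$ | backward move of $W$ |
|---|---|---|---|---|
| 5 | $\{2,4\}$ | $\{0,2\}$ | $-$ | $0\to1$ with mark $-$; $2\to3$ is forced |
| 4 | $\{1,5\}$ | $\{1,3\}$ | $-$ | $1$ is removed at the hole; $3\to2$ |
| 3 | $\{4\}$ | $\{2\}$ | $+$ | $2\to3$ |
| 2 | $\{3\}$ | $\{3\}$ | empty | $3\to2$ is forced |
| 1 | $\{2\}$ | $\{2\}$ | empty | $2\to1$ is forced |

Thus $\Phi(Z)$ consists of $(1,0^-,1,2,3,2,3,2,3,2,1)$ and the path $(1,0^-,1)$ between the two holes.

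To illustrate $\Psi$, take the QTCPP with rows $6553,\ 651,\ 52,\ 5$ from [Ino, Section 8], where $n=4$ and $M=6$. Then

$$\rho=\begin{matrix}0&1&1&3\\0&1&5\\1&4\\1\end{matrix}\qquad C=\begin{pmatrix}0&0&1&2\\1&0&4&1\\0&3&0&0\\0&0&1&0\end{pmatrix}\qquad\Psi(\pi)=\begin{matrix}6&6&6&3\\&5&4&3\\&&2&2\\&&&0\end{matrix}$$

Both objects have weight $(3,6,3,1)$. The vector $c=(2,4,3,0)$ and the diagonal $(6,5,2,0)$ each have one odd entry.

## 9. Conclusion

The SPP–QTCPP identity is the hole-free case of a bijection made from one fold and one sweep. The fold turns a free boundary into an interlacing condition, and the sweep carries that condition through the holes. This replaces the signed sets of [Ino] by a linear-time algorithm and proves (1) bijectively.

**Future directions.**

- The map $\Phi$ handles holes, while $\Psi$ handles $n$ weights. We do not know a common refinement. Nor do we claim compatibility with the auxiliary statistic $\#S$ of [Ino], which neither construction needs.
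- The identity $CS=TS\cdot CSTC$ for plane partitions in an even cube [Ciu2] has the same form as (1). It would be interesting to find a sweep in that geometry.
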